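# The Exact Power–Delay Tradeoff of Multi-Access Fading Channels at Large Delay

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how fast the power needed by $K$ users of a block-fading multi-access channel approaches its ergodic minimum $P^*$ as the permitted mean backlog $D$ grows. With full channel state information (CSI), the least power is $P^*+(\kappa+o(1))/D^2$. The constant $\kappa$ solves a convex variational problem in which the channel and the traffic enter through two $K\times K$ matrices. The converse covers all codes, including codes that span many blocks, and it is met by water-filling with backlog-dependent levels. The result holds for time division multi-access (TDMA), and for unrestricted multi-access when the users' water levels are distinct. We evaluate $\kappa$ in closed form for many Rayleigh users. With quantized CSI and finitely many adaptive modulation and coding (AMC) modes, the least backlog at excess power $\delta$ is $(c^*+o(1))\ln(1/\delta)$, where $c^*$ solves an explicit semi-infinite linear program.

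## I. Introduction

A wireless terminal saves energy by waiting. It can hold data until its channel is better than those of its competitors, and it can spread a burst over several blocks. Wang and Giannakis [1] found how much power TDMA needs when waiting is free, and showed that greedy water-filling attains it. Tse and Hanly [2] had treated the corresponding problem with superposition coding. Reference [1] closes by asking what happens under delay constraints, with full or quantized CSI.

The best-known answers concern orders of growth. For one user, Berry and Gallager [3] proved that an excess power $\delta$ forces a delay of order at least $1/\sqrt\delta$. Neely [4] extended this bound to many queues and attained it within a logarithmic factor. He also found that piecewise-linear power functions permit a delay of order $\ln(1/\delta)$; see also [5], [6]. For a single queue with controlled arrivals, Qu and Varma [7] recently removed a similar logarithmic factor. One-dimensional Brownian models of rate and power control were solved in [8], [9]. To our knowledge, the exact tradeoff for several users has remained open. The multi-user bound of [4] also presupposes that each block is decoded by itself.

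This paper gives the exact large-delay tradeoff for any number of users. Section III treats full CSI and optimizes over all codes. Its converse shows that suitably conditioned equivocations evolve as queues, so that coding across blocks gains nothing to leading order. Section IV treats quantized CSI with finitely many AMC modes. Section V covers frequency-selective channels, and Section VI works out Rayleigh fading.

Several tools come from elsewhere. We use occupation measures as in [10] and a functional of Donsker–Varadhan type [11]. Drifts that blow up at a boundary are familiar from state-constrained control [12]. The dummy bits of our policy resemble the place-holder bits of [13], and the smoothed potential of Section IV follows an idea of [14].

## II. Modeling Preliminaries

Block $t$ consists of $n$ uses of the complex channel
$$y=\sum_{k=1}^K\sqrt{h_k(t)}\,x_k+z,\qquad z\sim\mathcal{CN}(0,1).$$
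At its start, user $k$ receives $\lfloor na_k(t)/\ln2\rfloor$ fresh, independent, equiprobable bits. The states $\omega_t=(h(t),a(t))$ are i.i.d., and all terminals know $\omega^t=(\omega_1,\dots,\omega_t)$ during block $t$. We assume $h_k>0$, $Eh_k<\infty$, $0\le a_k\le a_{\max}$ and $\lambda:=Ea>0$.

We consider two classes of codes over a horizon of $T$ blocks.

- In a *multi-access code*, each input is an arbitrary function of the states and of the user's own bits so far.
- In a *TDMA code*, each channel use is given to at most one user. The assignment and the inputs may also depend on past outputs, which allows retransmission protocols.

After each block, the receiver irrevocably declares the values of some bits. An error occurs if any declared value is wrong. The backlog $b_k(t)$ is $(\ln2)/n$ times the number of undeclared bits of user $k$. The average power of user $k$ in block $t$, given $\omega^t$, is $p_k(t)$. Fix weights $\mu>0$ and $w>0$.

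**Definition 1.** The pair $(P,D)$ is achievable if, for infinitely many $T$ and every $\epsilon>0$, some code with $n\ge1/\epsilon$ has error probability at most $\epsilon$ and satisfies
$$\frac1T\sum_{t=1}^TE[\mu\cdot p(t)]\le P+\epsilon,\qquad \frac1T\sum_{t=1}^TE[w\cdot b(t)]\le D+\epsilon .$$
The infimum of such $P$ is denoted $P(D)$.

By Little's law, $D$ is a weighted sum of mean delays.

Let $\mathcal C(h)$ be the set of rate–power pairs $(r,p)\ge0$ available within one block. For TDMA, it is given by $r_k\le\tau_k\ln(1+h_kp_k/\tau_k)$ with time fractions summing to at most one. For multi-access, it is given by $\sum_{k\in J}r_k\le\ln(1+\sum_{k\in J}h_kp_k)$ for all sets $J$ of users. For water levels $\nu>0$, define
$$f(\nu,h):=\max_{(r,p)\in\mathcal C(h)}(\nu\cdot r-\mu\cdot p),\qquad \phi(\nu):=Ef(\nu,h).$$
Let $r(\nu,h)$ be a measurable choice of maximizing rate. This is the water-filling rule of [1] or [2], and it is a subgradient of the convex function $f(\cdot,h)$.

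At a maximizer, $s=\sum_kr_k$ satisfies $e^s-1\le s\max_k\nu_k\max_k(h_k/\mu_k)$. Since $e^s-1\ge se^{s/2}$, the rates have a bound $\bar r(h)$, locally uniform in $\nu$, all of whose moments are finite.

*Notation:* Rates are in nats and vector inequalities are element-wise. We write $\mathcal O=(0,\infty)^K$, $[x]_+=\max(x,0)$ and $\Gamma:\nabla^2g=\sum_{j,k}\Gamma_{jk}\partial_j\partial_kg$. Constants denoted $C$ may change from line to line.

## III. Full CSI and Infinite Codebooks

### A. Water Levels

**Condition 1.** There is $\nu^*>0$ near which $\phi$ is twice continuously differentiable, with $\nabla\phi(\nu^*)=\lambda$. With $r^*:=r(\nu^*,h)$, the matrices
$$B:=\nabla^2\phi(\nu^*),\qquad \Gamma:=\operatorname{Cov}(a-r^*)$$
are positive definite.

The least power without a delay constraint is then $P^*=\nu^*\cdot\lambda-\phi(\nu^*)$. The matrix $\Gamma$ measures the noise that water-filling leaves in the queues, and $B$ measures how the rates respond to the levels.

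**Lemma 1.** *Suppose the gains are independent of each other and of the arrivals, and each $1/h_k$ has a bounded, continuous, positive density on $(0,\infty)$. Then Condition 1 holds for every $\lambda>0$, for both classes of codes. The levels $\nu_k^*$ are distinct for all $\lambda$ outside a set of measure zero.*

*Proof:* See Appendix A. ∎

The lemma covers Rayleigh and Rician fading.

### B. The Tradeoff

**Definition 2.** For a probability measure $m$ on $[0,\infty)^K$, let
$$\mathcal I(m):=\sup_g\ \frac12\int\big(\Gamma:\nabla^2g-\nabla g\cdot B\nabla g\big)\,dm ,$$
where $g$ ranges over the smooth functions on $\mathbb R^K$ that are bounded together with each of their derivatives. Let
$$\kappa:=\inf\Big\{\mathcal I(m):\int w\cdot x\,dm\le1\Big\}.$$

The functional $\mathcal I$ is convex. It is the least quadratic cost of a drift that keeps a Brownian motion with covariance $\Gamma$ in the law $m$, without reflection at the boundary.

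**Theorem 1.** *Assume Condition 1. For TDMA codes,*
$$\lim_{D\to\infty}D^2\big(P(D)-P^*\big)=\kappa,\qquad 0<\kappa<\infty .$$
*The same holds for multi-access codes if $\nu_1^*,\dots,\nu_K^*$ are distinct. In both cases the limit is attained by codes that decode each block separately.*

*Proof:* See Appendix D. ∎

Thus the least backlog at excess power $\delta$ is asymptotic to $\sqrt{\kappa/\delta}$. The converse rests on the following reduction from codes to queues.

**Lemma 2.** *Under the assumptions of Theorem 1, take any code with error probability at most $\epsilon$. There are vectors $q(t)\ge0$ and $r(t)\ge0$, determined by $\omega^t$, such that*
$$q(0)=0,\qquad q(t)=q(t-1)+a(t)-r(t),\tag{1}$$
$$\nu\cdot r(t)-\mu\cdot p(t)\le f(\nu,h(t))\quad\text{for all }\nu\text{ in a fixed ball around }\nu^*,\tag{2}$$
*and $Eq_k(t)\le Eb_k(t)+\epsilon Ta_{\max}+(T+1)/n$.*

*Proof:* See Appendix B. ∎

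### C. Backlog-Dependent Water-Filling

A minimizer in Definition 2 need not be smooth. The next lemma replaces it by a smooth law with a fixed behavior near the boundary. Put $W(x):=\beta\sum_k(x_k-\ln x_k)$, where $\beta\ge12$ is a constant fixed in Appendix D.

**Lemma 3.** *Let $\int w\cdot x\,dm\le1$, $\mathcal I(m)<\infty$ and $\epsilon>0$. There are a smooth positive probability density $\rho$ and a smooth vector field $u$ on $\mathcal O$ with these properties:*

1. *The field $F:=\frac12\Gamma\nabla\rho+\rho u$ has zero divergence.*
2. *Outside a compact subset of $\mathcal O$, $\rho$ is a multiple of $e^{-W}$ and $u=\frac12\Gamma\nabla W$. In particular, $F$ vanishes there.*
3. *$\int w\cdot x\,\rho\le1+\epsilon$ and $\frac12\int u\cdot B^{-1}u\,\rho\le\mathcal I(m)+\epsilon$.*

*Proof:* See Appendix C. ∎

**Algorithm 1.** Take $u$ from Lemma 3, choose a large scale $S$, and set $X(0)=(1,\dots,1)$. In block $t$:

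*S1)* Set $\nu(t)=\nu^*+B^{-1}u(X(t-1))/S$.

*S2)* Transmit at the water-filling rates $r(t)=r(\nu(t),h(t))$. A user that runs out of data sends dummy bits.

*S3)* Set $X_k(t)=\max\{X_k(t-1)+(a_k(t)-r_k(t))/S,\ S^{-1/2}\}$.

For TDMA, step S2 is exactly the greedy rule of [1]. Only the levels change, and each level may depend on all the backlogs.

### D. Evaluating the Constant

For a positive definite matrix $G$, define the lowest Dirichlet eigenvalue
$$\mathcal E(G):=\inf\Big\{\int(\nabla\psi\cdot G\nabla\psi+w\cdot x\,\psi^2):\ \psi\in C_c^\infty(\mathcal O),\ \int\psi^2=1\Big\}.$$
Let $z_1\approx-2.3381$ be the first zero of the Airy function. Put $A:=2|z_1|^3/27\approx0.9468$ and $M:=\Gamma B^{-1}\Gamma$.

**Theorem 2.**

1. *If $\alpha>0$ and $\alpha B\preceq\Gamma$, then $\frac{2\alpha}{27}\mathcal E(\Gamma)^3\le\kappa\le\frac2{27}\mathcal E(M)^3$. The two bounds coincide when $\Gamma=\alpha B$.*
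2. *If $B\preceq\operatorname{diag}(d_1,\dots,d_K)$, then*
$$A\Big(\sum_k(w_k^2\Gamma_{kk}^2/d_k)^{1/3}\Big)^3\le\kappa\le A\Big(\sum_k(w_k^2M_{kk})^{1/3}\Big)^3.\tag{3}$$

*Proof:* See Appendix E. ∎

## IV. Quantized CSI and Finite AMC Modes

Now let $h$ be a quantized gain taking finitely many values, and give each user finitely many modes, as in [1]. The set $\mathcal C(h)$ consists of the time-sharings of these modes and of silence, with rates allowed to be lowered. A scheduler causally picks $(r(t),p(t))\in\mathcal C(h(t))$ so that $b(t)=b(t-1)+a(t)-r(t)\ge0$, starting from $b(0)=0$.

The function $\phi$ is now piecewise linear. Let $\mathcal R(h)$ be the polytope of maximizing rates in $f(\nu^*,h)$.

**Condition 2.** For some $\nu^*>0$, the vector $\lambda$ lies in the interior of $E\mathcal R(h)=\partial\phi(\nu^*)$.

This says that the ergodic minimum power $P^*$, a piecewise-linear function of the rates, is affine near $\lambda$. It holds throughout the interior of the feasible rate set, apart from finitely many hyperplanes.

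Let $D(\delta)$ be the least long-run average of $E[w\cdot b(t)]$ among schedulers whose long-run average power is at most $P^*+\delta$. Both averages are upper limits. Define
$$\Lambda(\theta):=E\exp\Big(-\theta\cdot a+\min_{r\in\mathcal R(h)}\theta\cdot r\Big),$$
$$c^*:=\min\{w\cdot x:\ x\ge0,\ \ \theta\cdot x\ge1\text{ for every }\theta\ge0\text{ with }\Lambda(\theta)>1\}.$$

**Theorem 3.** *Under Condition 2, $\ \lim_{\delta\to0}D(\delta)/\ln(1/\delta)=c^*<\infty$.*

*Proof:* See Appendix F. ∎

The optimal scheduler keeps the levels at $\nu^*$ and uses the backlogs only to break ties. Each $\theta$ with $\Lambda(\theta)>1$ describes a way of draining several queues together that no tie-breaking rule can resist. The vector $x\ln(1/\delta)$ is the cheapest reserve that guards against all of them.

## V. Frequency-Selective Channels

Suppose each block is split into finitely many parallel subchannels. Then $f$ is the sum of the corresponding functions for the subchannels. The entropy bounds in Appendix B add over subchannels, so Lemma 2 still holds. The other proofs use the channel only through $f$ and the rate bound $\bar r$. Theorems 1–3 therefore remain valid under Conditions 1 and 2 for the new $\phi$.

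## VI. Results for Rayleigh Fading

Consider TDMA with i.i.d. unit-mean exponential gains and $\mu_k=1$. Let the arrivals be i.i.d. across users and independent of the gains, with mean $R/K$ and $K\operatorname{Var}(a_k)\to\sigma^2$. Take $w_k=1/R$, so that $D$ is the mean delay in blocks.

**Corollary 1.** *As $K\to\infty$ with $R$ fixed,*
$$P^*\sim\frac{e^R-1}{\ln K},\qquad \frac{\kappa}{P^*}\sim A\Big(1+\frac{\sigma^2}{R^2}\Big)^2\frac{K^2}{\ln K}.$$

*Proof:* See Appendix E. ∎

Multi-user diversity divides the power by $\ln K$, and the corollary gives its price in delay. To come within a fraction $\eta$ of $P^*$, the mean delay must be about
$$0.973\,\Big(1+\frac{\sigma^2}{R^2}\Big)\frac{K}{\sqrt{\eta\ln K}}$$
blocks, and this delay suffices. Here $\eta\to0$ first and then $K\to\infty$.

## VII. Concluding Remarks

We obtained the exact leading cost of a mean-delay constraint in two regimes. With full CSI, it is a square-root law that holds over all codes. With quantized CSI and finitely many modes, it is a logarithmic law. In both, the ergodic allocation rule remains optimal once the backlogs are allowed to steer it.

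Some cases remain open. When water levels coincide in unrestricted multi-access, as they do for statistically identical users, our proof gives the constant $\kappa$ only among codes that decode each block separately. Such codes satisfy (1) and (2) directly. We also do not cover a finite fading alphabet combined with infinite codebooks when Condition 1 fails, correlated blocks, or blocks of fixed length.

## Appendices

### A. Proof of Lemma 1

Let $\xi_k=\mu_k/h_k$ have density $g_k$. Put $r_k=[\ln(\nu_k/\xi_k)]_+$ and $v_k=\nu_k(r_k-1+e^{-r_k})$.

For TDMA, $f=\max_kv_k$. Let $F_j$ be the distribution function of $v_j$. Ties at positive values have probability zero, so
$$\partial_k\phi=\int_0^{\nu_k}r_k\,g_k(\xi_k)\prod_{j\ne k}F_j(v_k)\,d\xi_k .$$
At the point where $v_j=s>0$, we have $F_j'(s)=g_j(\xi_j)/(e^{r_j}-1)$ and $\partial F_j/\partial\nu_j=-r_jF_j'$. Also $\partial v_k/\partial\nu_k=r_k$. When $v_j=v_k$, the ratio $r_k/r_j$ is bounded above and below, locally uniformly in $\nu$. Hence $r_k^2F_j'$ and $r_kr_jF_j'$ are bounded. Dominated convergence shows that $\phi$ is $C^2$, with
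$$y\cdot\nabla^2\phi\,y=\sum_k\frac{\pi_ky_k^2}{\nu_k}+\sum_{j<k}\int_0^\infty(r_jy_j-r_ky_k)^2F_j'F_k'\prod_{l\ne j,k}F_l\,ds.\tag{4}$$
Here $\pi_k>0$ is the probability that user $k$ transmits. The Hessian is thus positive definite.

For multi-access, the greedy solution of [2] gives
$$f=\int_0^\infty\max_k[\nu_k/(1+z)-\xi_k]_+\,dz .$$
The function $\Psi(s)=E\max_k[s_k-\xi_k]_+$ has
$$\partial_k\Psi=\int_0^{s_k}g_k(\xi)\prod_{j\ne k}\Pr(\xi_j\ge s_j-s_k+\xi)\,d\xi .$$
Its Hessian is the sum of a graph Laplacian with nonnegative weights and the diagonal matrix with entries $g_k(s_k)\prod_{j\ne k}\Pr(\xi_j\ge s_j)>0$. This Hessian is bounded and continuous. Hence $\nabla^2\phi(\nu)=\int_0^\infty\nabla^2\Psi(\nu/(1+z))(1+z)^{-2}dz$ is continuous and positive definite.

In both cases $\phi\ge\max_kEv_k$ grows superlinearly, so $\phi(\nu)-\lambda\cdot\nu$ has a minimizer over $\nu\ge0$. Raising $\nu_k$ from zero increases $\phi$ by at most $Ev_k=o(\nu_k)$. The minimizer is therefore positive, and there $\nabla\phi=\lambda$.

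The vector $r^*$ is zero with positive probability. For each $k$, it is a positive multiple of the $k$th unit vector with positive probability. Hence $\Gamma\succeq\operatorname{Cov}(r^*)\succ0$. Finally, the $C^1$ map $\nabla\phi$ sends each hyperplane $\nu_j=\nu_k$ to a null set. ∎

### B. Proof of Lemma 2

Fix $\omega^t$. Let $U_k^t$ be the bits that user $k$ has received up to block $t$, and let $Y_t$ be the output of block $t$.

For multi-access, label the users so that $\nu_1^*>\dots>\nu_K^*$, and let $Z_k^t=(U_j^t)_{j>k}$. For TDMA, let $Z_k^t=(U_j^t)_{j\ne k}$. Define
$$q_k(t)=\tfrac1nH(U_k^t\mid Y^t,Z_k^t)+\varrho_k(t),\qquad r_k(t)=\tfrac1nI(U_k^t;Y_t\mid Y^{t-1},Z_k^t).$$
Here $\varrho_k(t)\in[0,t/n]$ is the accumulated amount lost by rounding the arrivals down. Fresh bits are independent of the past and of each other, which gives (1).

If no error occurs, the receiver knows all the declared bits. Fano's inequality, averaged over $\omega^t$, therefore gives the bound on $Eq_k(t)$.

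For multi-access, the chain rule and the independence of the inputs give, for each $l$,
$$\sum_{k\le l}r_k(t)=\tfrac1nI(U_1^t,\dots,U_l^t;Y_t\mid Y^{t-1},Z_l^t)\le C_l:=\ln\Big(1+\sum_{k\le l}h_kp_k\Big).$$
Near $\nu^*$ the levels remain in decreasing order. With $\nu_{K+1}=0$, it follows that $\nu\cdot r\le\sum_l(\nu_l-\nu_{l+1})C_l$. The right side equals $\nu\cdot r'$ for the successive-decoding rates $r'_l=C_l-C_{l-1}$, where $C_0=0$. Since $(r',p)\in\mathcal C(h)$, we obtain (2).

For TDMA, a channel use not assigned to user $k$ contributes nothing to $r_k(t)$, because its input is determined by the conditioning. The Gaussian entropy bound and concavity give $r_k\le\tau_k\ln(1+h_kp_k/\tau_k)$, where $\tau_k$ is the expected fraction of uses assigned to user $k$. Thus $(r,p)\in\mathcal C(h)$, and (2) follows. ∎

### C. Proof of Lemma 3

Write $\|v\|^2=v\cdot B^{-1}v$. Replacing $g$ by its multiples in Definition 2 gives
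$$\Big|\tfrac12\int\Gamma:\nabla^2g\,dm\Big|^2\le2\mathcal I(m)\int\nabla g\cdot B\nabla g\,dm .$$
By the Riesz theorem, there is a field $u_0$ with $\frac12\int\|u_0\|^2dm\le\mathcal I(m)$ and
$$\int\big(\tfrac12\Gamma:\nabla^2g-u_0\cdot\nabla g\big)\,dm=0\quad\text{for all test functions }g.\tag{5}$$

*Truncation and smoothing.* Let $\chi$ be smooth, with $\chi(s)=s$ for $s\le L$, $0\le\chi'\le1$ and $\chi\le L+1$. Choose it so that $|\chi''|$ is bounded independently of $L$. Put $\Phi(x)=(\chi(x_k))_k$, and let $\Phi'$ be its diagonal Jacobian. Let $\zeta=\psi^2$ be a probability density, with $\psi$ smooth and supported in $(0,\epsilon')^K$. Define
$$v=\Phi'u_0-\tfrac12\big(\Gamma_{kk}\chi''(x_k)\big)_k,\qquad \Xi=\Phi'\Gamma\Phi'-\Gamma,$$
$$\rho_1(z)=\int\zeta(z-\Phi(x))\,dm,\qquad J_1(z)=\int\big(v\,\zeta+\tfrac12\Xi\nabla\zeta\big)(z-\Phi(x))\,dm ,$$
where $v$ and $\Xi$ are evaluated at $x$. Both $\rho_1$ and $J_1$ are smooth and compactly supported in $\mathcal O$. Applying (5) to $g(x)=\zeta(z-\Phi(x))$ gives
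$$\tfrac12\Gamma:\nabla^2\rho_1+\operatorname{div}J_1=0 .$$
By the Cauchy–Schwarz inequality, with $0/0=0$,
$$\int\frac{\|J_1\|^2}{\rho_1}\le\iint\|v(x)\psi(z)+\Xi(x)\nabla\psi(z)\|^2\,dz\,dm .$$
As $L\to\infty$, we have $v\to u_0$ and $\Xi\to0$ pointwise, with $|v|\le|u_0|+C$ and $|\Xi|\le C$. The right side therefore tends to $\int\|u_0\|^2dm$. Also, $\int w\cdot z\,\rho_1\le1+\epsilon'\sum_kw_k$.

*Positivity.* Let $\rho_0$ be the density proportional to $e^{-W}$, and put $J_0=\frac12\rho_0\Gamma\nabla W=-\frac12\Gamma\nabla\rho_0$. This pair has finite mean and finite $\int\|J_0\|^2/\rho_0$. Set
$$\rho=(1-\epsilon'')\rho_1+\epsilon''\rho_0,\qquad u=\big((1-\epsilon'')J_1+\epsilon''J_0\big)/\rho .$$
Properties 1 and 2 hold by construction. The map $(\rho,J)\mapsto\|J\|^2/\rho$ is convex. Property 3 follows by taking $\epsilon'$ small, then $L$ large, then $\epsilon''$ small. ∎

### D. Proof of Theorem 1

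The bounds $0<\kappa<\infty$ follow from Theorem 2, whose proof uses only Lemma 3. Since $\phi$ is differentiable at $\nu^*$, so is $f(\cdot,h)$ for almost every $h$. Its gradient there is $r^*$, and $Er^*=\lambda$.

**D1. Converse.** Take $D\to\infty$ along a sequence on which $D^2(P(D)-P^*)$ is at most a finite number $\ell$. We show that $\kappa\le\ell$.

For each $D$, choose a code with $T\ge D^7$ and power at most $P(D)+D^{-3}$. Make $\epsilon$ so small that the time average of $E[w\cdot q(t)]$ in Lemma 2 is at most $D+1$. Each $q_k$ rises by at most $a_{\max}$ per block, so $\sum_tq_k(t)\ge q_k(T)^2/(2a_{\max})$. Consequently, $E|q(T)|/T=O(D^{-3})$.

Let $t$ be uniform on $\{1,\dots,T\}$. Write $X=q(t-1)/D$, and let $h,a,r,p$ refer to block $t$. Then $X$ is independent of $(h,a)$, and $E[w\cdot X]\le1+1/D$. Along a subsequence, the law of $X$ converges weakly to some $m$ with $\int w\cdot x\,dm\le1$.

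Define the gap $\gamma=f(\nu^*,h)-\nu^*\cdot r+\mu\cdot p$. By (2), $\gamma\ge0$, and for small $y$,
$$\gamma\ge y\cdot r-\big(f(\nu^*+y,h)-f(\nu^*,h)\big).\tag{6}$$
Since $Er=\lambda+O(D^{-3})$, we have $D^2E\gamma\le\ell+o(1)$.

Put $e=r-r^*$ and fix a test function $g$. Use (6) with $y=\nabla g(X)/D$, average, and expand $\phi$ to second order. This gives
$$D^2E\gamma\ge D\,E[\nabla g(X)\cdot e]-\tfrac12E[\nabla g(X)\cdot B\nabla g(X)]+o(1).\tag{7}$$

Next use (6) with $y$ equal to $\pm s$ times each unit vector, for small $s>0$. We obtain
$$|e_k|\le\gamma/s+\eta_s(h),\tag{8}$$
where $\eta_s(h)$ is the largest difference between a one-sided difference quotient of $f(\cdot,h)$ at $\nu^*$, with step $s$, and the corresponding component of $r^*$. Thus $0\le\eta_s\le2\bar r$, and $\eta_s\to0$ almost surely as $s\to0$.

Let $\Delta^*=a-r^*$ and $X'=X+(\Delta^*-e)/D$. By (1), the mean $E[g(X')-g(X)]$ telescopes and is $O(1/T)$. Write
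$$g(X')-g(X)=\big[g(X+\Delta^*/D)-g(X)\big]-\nabla g(X)\cdot e/D+\mathrm{Rem}.$$
The first and second derivatives of $g$ are bounded, so (8) gives
$$D^2|\mathrm{Rem}|\le C\big(\min(|e|^2,D|e|)+\min(|\Delta^*|,D)|e|\big)\le C\big(D\gamma/s+\eta_s^2+|\Delta^*|\eta_s\big).$$
Letting $D\to\infty$ and then $s\to0$ shows that $D^2E|\mathrm{Rem}|\to0$.

The vector $\Delta^*$ is independent of $X$ and has mean zero, covariance $\Gamma$ and a finite third moment. Taylor's formula now yields
$$D\,E[\nabla g(X)\cdot e]=\tfrac12E[\Gamma:\nabla^2g(X)]+o(1).$$
Substitute this into (7) and pass to the limit. Since $g$ is arbitrary, $\ell\ge\mathcal I(m)\ge\kappa$.

**D2. Achievability.** Choose $m$ with $\int w\cdot x\,dm\le1$ and $\mathcal I(m)\le\kappa+\epsilon$. Run Algorithm 1 with the corresponding pair $(\rho,u)$. Let $N(x)=1+\sum_kx_k^{-2}$. Then $|u|^2+|\nabla W|^2\le CN$, and $N\le CS$ on the state space. Hence $\nu(t)\to\nu^*$ uniformly as $S\to\infty$.

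*Step 1: Increments.* Let $\Delta=a(t)-r(t)$. Given $X(t-1)=x$, and uniformly in $x$,
$$E\Delta=-u(x)/S+o(|u(x)|/S),\qquad E[\Delta\Delta^{\mathsf T}]=\Gamma+o(1).\tag{9}$$
The first relation follows from $Er(\nu,h)=\nabla\phi(\nu)$. For the second, subgradients converge at a point of differentiability, so $r(\nu,h)\to r^*$ almost surely, dominated by $\bar r$. All moments of $\Delta$ are bounded uniformly.

*Step 2: A moment bound.* Let $V=e^{W/2}$. On the event $|\Delta|\le S^{-1/4}\sqrt S$, each coordinate changes by a relative amount of at most $S^{-1/4}$. The maximum in S3 then only lowers $V$, since $s-\ln s$ decreases on $(0,1]$. The third-order Taylor term is at most $CV N^{3/2}|\Delta|^3/S^3$, whose mean is $V\cdot o(N/S^2)$.

The complementary event has probability smaller than every negative power of $S$. On it, $V$ grows by at most a fixed power of $S$, because upward jumps are bounded and $X_k\ge S^{-1/2}$. By (9),
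$$S^2\Big(\frac{EV(X(t))}{V(x)}-1\Big)\le-\tfrac12u\cdot\nabla W+\tfrac14\Gamma:\nabla^2W+\tfrac18\nabla W\cdot\Gamma\nabla W+o(N).$$

Outside a compact set we have $u=\frac12\Gamma\nabla W$. Outside $[\frac12,2]^K$ we have $N\le(8K+6)\sum_k(1-1/x_k)^2$. Let $\sigma_-$ and $\sigma_+$ be the extreme eigenvalues of $\Gamma$. Outside both sets, the right side above is at most
$$\Big(-\frac{\sigma_-\beta^2}{8(8K+6)}+\frac{\sigma_+\beta}4+o(1)\Big)N .$$
Fix $\beta\ge12$ so that the constant in parentheses is at most $-2$. For large $S$ and every $x$,
$$EV(X(t))-V(x)\le S^{-2}\big(C-N(x)V(x)\big).$$

Let $T\ge S^4$, and let $\pi_{S,T}$ be the law of $X(t-1)$ for $t$ uniform on $\{1,\dots,T\}$. Summing over $t$ gives
$$\int NV\,d\pi_{S,T}\le C.\tag{10}$$
These laws are therefore tight in $\mathcal O$, and both $|u|^2$ and $w\cdot x$ are uniformly integrable under them.

*Step 3: The limit law.* Let $\pi$ be a weak limit of $\pi_{S,T}$ as $S\to\infty$ with $T\ge S^4$. Take $g\in C_c^\infty(\mathcal O)$, extended by zero. For large $S$, the maximum in S3 does not affect $g$. Telescoping and (9) give
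$$\int(\tfrac12\Gamma:\nabla^2g-u\cdot\nabla g)\,d\pi=0 .$$
Distributional solutions of an elliptic equation with smooth coefficients are smooth. Hence $\pi=v\rho\,dx$ for a smooth $v\ge0$, and
$$\operatorname{div}(\tfrac12\rho\Gamma\nabla v+vF)=0 .$$

Test this equation against $\chi^2/(1+v)$, where $\chi\in C_c^\infty(\mathcal O)$ equals one near the support of $F$. The term containing $F$ is $-\int F\cdot\nabla[\ln(1+v)+1/(1+v)]$, which vanishes by Property 1. The Cauchy–Schwarz inequality then gives
$$\int\chi^2\rho\,\nabla\ln(1+v)\cdot\Gamma\nabla\ln(1+v)\le4\int\rho\,\nabla\chi\cdot\Gamma\nabla\chi .$$
Take $\chi$ to be a fixed smooth cutoff function of $W-j$, and let $j\to\infty$. The right side tends to zero because $\int|\nabla W|^2\rho<\infty$. Thus $v$ is constant, and $\pi=\rho\,dx$.

*Step 4: Power and backlog.* The maximum in S3 adds at most $|\Delta|$ to $SX_k$. It acts only if $X_k(t-1)\le2S^{-1/2}$ or $|\Delta|>\sqrt S$. Since $V\ge x_k^{-6}$, (10) shows that the time-averaged addition is $O(S^{-3})$. Telescoping S3 bounds the time average of $E[r(t)-a(t)]$ from above by $O(S^{-3})$ in each coordinate.

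Given $X(t-1)$, the expected weighted power is $\nu\cdot\nabla\phi(\nu)-\phi(\nu)$ at $\nu=\nu(t)$. This equals
$$P^*+\nu^*\cdot(\nabla\phi(\nu)-\lambda)+\big(\tfrac12+o(1)\big)\,u\cdot B^{-1}u/S^2 .$$
By Step 3 and uniform integrability, the average power is at most $P^*+(\kappa+2\epsilon+o(1))/S^2$.

The true backlog obeys $b(t)=[b(t-1)+a(t)-r(t)]_+$. By induction, $b(t)\le SX(t)$. Its weighted average is therefore at most $(1+\epsilon+o(1))S$. Both estimates hold uniformly over $T\ge S^4$.

*Step 5: Codes.* Fix $S$ and $T$. Outside an event of arbitrarily small probability, which we count as an error, all gains lie in a compact subset of $(0,\infty)$. Round the gains down and the rates and powers up to a fine grid, and add an arbitrarily small amount of power. This leaves finitely many operating points, each in the interior of the relevant Gaussian capacity region. The coding theorem realizes all of them with vanishing error as $n\to\infty$.

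Taking $S=D/(1+2\epsilon)$ gives $\limsup D^2(P(D)-P^*)\le(\kappa+2\epsilon)(1+2\epsilon)^2$. Now let $\epsilon\to0$. ∎

### E. Proofs of Theorem 2 and Corollary 1

*E1. Theorem 2.* Dilating a normalized $\psi$ and optimizing over the scale shows that
$$\inf_\psi\Big(\int\nabla\psi\cdot G\nabla\psi\Big)\Big(\int w\cdot x\,\psi^2\Big)^2=\tfrac4{27}\mathcal E(G)^3.\tag{11}$$
In one dimension, with $G=w=1$, the eigenvalue is $|z_1|$, so the right side is $2A$.

For the upper bounds, take $m=\psi^2dx$ with $\psi\in C_c^\infty(\mathcal O)$, dilated so that $\int w\cdot x\,dm=1$. Integrating by parts and completing the square gives $\mathcal I(m)\le\frac12\int\nabla\psi\cdot M\nabla\psi$. With (11), this proves the upper bound in part 1.

If $\psi$ is a product of functions of one variable, the off-diagonal terms of $M$ integrate to zero. Optimizing each factor at a given mean $\bar x_k$ yields the bound $A\sum_kM_{kk}/\bar x_k^2$. For positive $c_k$, Hölder's inequality gives
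$$\min_{w\cdot\bar x=1}\sum_kc_k/\bar x_k^2=\Big(\sum_k(w_k^2c_k)^{1/3}\Big)^3,\tag{12}$$
which proves the upper bound in (3).

For the lower bounds, it suffices to bound $\frac12\int u\cdot B^{-1}u\,\rho$ for the pairs of Lemma 3 and let $\epsilon\to0$. By Property 2, $\sqrt\rho$ and the square roots of its marginals are limits of admissible functions in (11).

Write $u=F/\rho-\frac12\Gamma\nabla\ln\rho$. Since $\int F\cdot\nabla\ln\rho=0$,
$$\int u\cdot\Gamma^{-1}u\,\rho\ge\int\nabla\sqrt\rho\cdot\Gamma\nabla\sqrt\rho .$$
Together with $B^{-1}\succeq\alpha\Gamma^{-1}$ and (11), this proves the lower bound in part 1. If $\Gamma=\alpha B$, then $M=\alpha\Gamma$ and $\mathcal E(M)^3=\alpha\mathcal E(\Gamma)^3$, so the bounds agree.

Finally, let $\rho_k$ be the $k$th marginal of $\rho$, with mean $\bar x_k$. The integral of $F_k$ over the other coordinates is constant in $x_k$ and compactly supported, hence zero. The corresponding integral of $\rho u_k$ is therefore $-\frac12\Gamma_{kk}\rho_k'$. By Cauchy–Schwarz and (11),
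$$\int u_k^2\rho\ge\Gamma_{kk}^2\int\big((\sqrt{\rho_k})'\big)^2\ge2A\,\Gamma_{kk}^2/\bar x_k^2 .$$
Since $u\cdot B^{-1}u\ge\sum_ku_k^2/d_k$, (12) gives the lower bound in (3). ∎

*E2. Corollary 1.* By symmetry and strict convexity, all levels equal a common $\nu$. Let $H=\max_kh_k$ and $r=[\ln\nu H]_+$, so that $Er=R$. The ratio $H/\ln K$ tends to one in every $L^j$. Hence $\nu\ln K\to e^R$, $r\to R$ in $L^2$, and
$$P^*=E[\nu-1/H]_+\sim(e^R-1)/\ln K .$$

By (4), $B$ has the eigenvalue $d_0=\Pr(r>0)/(K\nu)\sim e^{-R}(\ln K)/K$ along $(1,\dots,1)$. On the orthogonal complement, its eigenvalue is
$$d=d_0+E\Big[\frac{r^2}{e^r-1}\cdot\frac{H^2}{e^H-1}\Big],$$
where the integrand is zero when $r=0$. The variable $K/(e^H-1)$ has mean $K/(K-1)$ and a bounded second moment, since $1-e^{-H}$ is the maximum of $K$ uniform variables. Therefore
$$d\sim\frac{R^2\ln^2K}{K(e^R-1)} .$$

On the same complement, $\Gamma$ has the eigenvalue $s=\operatorname{Var}(a_1)+Er^2/K\sim(\sigma^2+R^2)/K$. Its remaining eigenvalue is smaller. Thus $\Gamma_{kk}\sim s$ and $M_{kk}=(s^2/d)(1+O(\ln K/K))$. With $d_k=d$, both sides of (3) are asymptotic to $AK^3s^2/(R^2d)$, which is the claim. ∎

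### F. Proof of Theorem 3

Define
$$G(z):=E\exp\Big(z\cdot a-\max_{r\in\mathcal R(h)}z\cdot r\Big),$$
so that $\Lambda(\theta)=G(-\theta)$. Condition 2 gives $G(z)\le1-c|z|+C|z|^2$ near zero, for some $c>0$. The vectors $\theta$ with $\Lambda(\theta)>1$ are thus bounded away from zero, and $c^*<\infty$.

*Converse.* Take a scheduler with finite average backlog and excess power at most $\delta$. As in D1, $E|b(T)|/T\to0$, and the long-run average of the gap $\gamma$ is at most $\delta$.

For small $y$, we have $f(\nu^*+y,h)-f(\nu^*,h)=\max_{r\in\mathcal R(h)}y\cdot r$. Fix $\theta\ge0$ with $\Lambda(\theta)>1$. Using (6) with $y$ a small multiple of $-\theta$ gives
$$\theta\cdot r(t)\ge\min_{r\in\mathcal R(h(t))}\theta\cdot r-C\gamma(t).$$
Since $e^{-s}\ge1-s$ and $e^{-\theta\cdot b}\le1$,
$$Ee^{-\theta\cdot b(t)}\ge\Lambda(\theta)\,Ee^{-\theta\cdot b(t-1)}-C\,E\gamma(t).$$

Averaging over time bounds the long-run average of $Ee^{-\theta\cdot b(t)}$ by $C\delta/(\Lambda(\theta)-1)$. By Jensen's inequality, every limit point $\bar b$ of the time-averaged mean backlog satisfies $\theta\cdot\bar b\ge\ln(1/\delta)-C_\theta$. As $\delta\to0$, every finite limit point of $\bar b/\ln(1/\delta)$ is therefore feasible for the program defining $c^*$. This proves the lower bound.

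*Achievability.* Fix $\epsilon\in(0,\frac12)$ and a feasible $x>0$ with $w\cdot x\le c^*+\epsilon$. Let
$$\mathcal K_0=\{-\theta:\ \theta\ge0,\ \theta\cdot x\le1-\epsilon\}.$$
For a nonzero $-\theta\in\mathcal K_0$, the function $s\mapsto\Lambda(s\theta)$ is convex on $[0,\infty)$. It equals one at zero and is below one for small $s>0$. By feasibility of $x$, it is at most one for some $s>1$. Hence $G<1$ on $\mathcal K_0\setminus\{0\}$.

By compactness and the bound near zero, there is $\epsilon'>0$ such that $G<1$ on $\mathcal K\setminus\{0\}$, where $\mathcal K$ is the closed $\epsilon'$-neighborhood of $\mathcal K_0$. The support function of $\mathcal K$ is
$$U(z)=(1-\epsilon)\max_k[-z_k/x_k]_++\epsilon'|z| .$$

Let $L$ be large. Let $\tilde U$ be the convolution of $U$ with a fixed smooth kernel, rescaled to have support in the ball of radius $\sqrt L$. Then $\tilde U$ is convex, and
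$$\nabla\tilde U\in\mathcal K,\qquad|\nabla^2\tilde U|\le C/\sqrt L,\qquad|\tilde U-U|\le C\sqrt L .$$
Convexity gives $\nabla\tilde U(z)\cdot z\ge\epsilon'|z|-C\sqrt L$. Outside a ball of radius $O(\sqrt L)$, we therefore have $|\nabla\tilde U|\ge\epsilon'/2$. There $G(\nabla\tilde U)\le1-2c_1$, with $c_1>0$ independent of $L$.

Put $z(t)=b(t)-Lx$. In block $t$, offer the rate $r\in\mathcal R(h(t))$ that maximizes $\nabla\tilde U(z(t-1))\cdot r$, and waste any service that exceeds the available data. Raising a negative backlog to zero does not increase $\tilde U$, because $U$ is nonincreasing in $z_k$ for $z_k\le0$. The increments are bounded, so for large $L$,
$$E\big[e^{\tilde U(z(t))}\mid z(t-1)\big]\le(1-c_1)\,e^{\tilde U(z(t-1))}+e^{C\sqrt L}.$$
It follows that $\limsup_tEe^{\tilde U(z(t))}\le e^{C\sqrt L}$.

By Jensen's inequality, the mean backlog is $Lx+O(\sqrt L)$. By Markov's inequality, the probability that some backlog is below the largest mode rate is at most $e^{-(1-\epsilon)L+C\sqrt L}$ in the long run.

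Every offered rate is a maximizer at $\nu^*$. The excess power is therefore $\nu^*$ times the average wasted service, which is at most $e^{-(1-\epsilon)L+C\sqrt L}$. Take $L=\ln(1/\delta)/(1-2\epsilon)$, let $\delta\to0$, and then let $\epsilon\to0$. ∎
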